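\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[lmargin=1.3in,rmargin=1.3in,tmargin=1in,bmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\smooth}{\mathrm{smooth}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\HFhat}{\widehat{\mathrm{HF}}}
\newcommand{\CFK}{\mathrm{CFK}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\spinc}{\mathfrak s}
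\newcommand{\del}{\partial}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title[Floer homology and topological concordance]{Independence of Heegaard Floer homology and topological concordance for knots and homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heegaard Floer homology detects many knots and homology cylinders which are trivial up to topological cobordism but not up to smooth cobordism. We show that this is a general phenomenon. Up to acyclic summands, the knot Floer complex of every knot in $S^3$ is the complex of a knot with Alexander polynomial one. More generally, this complex and the topological concordance class can be prescribed independently. We prove an analogous theorem for homology cylinders over surfaces of any genus, using the correction terms of all their closures. As an application, the kernel of the map from the smooth to the topological homology cobordism group over a surface with one boundary component has a quotient which contains the Johnson subgroup of the mapping class group.
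\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The correction term $d$ of Ozsv\'ath and Szab\'o \cite{OS-d} and the knot Floer complex $\CFK^\infty$ \cite{OS-knot,Ras} are among the main sources of invariants of smooth homology cobordism and concordance. Two knots are \emph{stably equivalent} if their complexes agree after adding acyclic summands. Concordant knots are stably equivalent \cite{Hom-survey}, so the stable equivalence classes form a quotient $\cC^{\Fl}$ of the smooth concordance group $\cC^{\smooth}$. The invariants $\tau$, $\epsilon$, $\nu^+$, $V_p$, $\Upsilon$ and $\varphi_j$ all factor through this quotient.

Much of the interest in these invariants comes from the kernel of $\cC^{\smooth}\to\cC^{\topo}$. Hom \cite{Hom-summand}, Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, and Dai, Hom, Stoffregen and Truong \cite{DHST} use them to find summands of infinite rank in this kernel. Kim and Park \cite{KP} do so with knots of Alexander polynomial one. Alishahi \cite{Ali} extends $\Upsilon$ to spatial graphs. She obtains a homomorphism to $\Z^\infty$ from the homology cobordism group of homology cylinders over a planar surface, which stays onto when restricted to the topologically trivial classes. Each of these results rests on a particular family of satellites, and one may ask how much of Floer theory the topologically trivial objects really see.

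For knots we show that they see all of it, and we prove a corresponding statement for homology cylinders of every genus.

\begin{convention}
Manifolds and knots are oriented, homology spheres are integral, and Floer homology has coefficients in $\F=\Z/2\Z$. Cobordisms are smooth unless they are called topological, and topological concordances are locally flat. The inverse of a knot $K$ in concordance is written $-K$. We let $T$ be the right-handed trefoil, $D$ its untwisted positive Whitehead double, and $D_k$ the connected sum of $k$ copies of $D$. The knot $D_k$ has Alexander polynomial one, so it is topologically slice \cite{FQ}.
\end{convention}

\begin{thm}\label{thm:knots}
For any two knots $K$ and $K'$ in $S^3$ there is a knot $J\subset S^3$ such that
\begin{enumerate}
\item $J$ is stably equivalent to $K$, and has the same Rasmussen invariant as $K$;
\item $J$ is topologically concordant to $K'$, and shares a Seifert matrix with $K'$.
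\end{enumerate}
\end{thm}

\begin{cor}\label{cor:knots}
Every knot in $S^3$ is stably equivalent to a knot with Alexander polynomial one, and the homomorphism $\cC^{\smooth}\to\cC^{\topo}\times\cC^{\Fl}$ is onto.
\end{cor}

So every value of $\Upsilon$, or of any other invariant of stable equivalence, is taken by a topologically slice knot. A family of knots which is independent in $\cC^{\Fl}$ can be replaced by a family of topologically slice knots with the same invariants. In the other direction, every topological concordance class contains a knot which is stably equivalent to the unknot.

Let $S=S_{g,n}$ be a surface of genus $g$ with $n$ boundary components, and let $\cM_{g,n}$ be its mapping class group. Let $\cH^{\smooth}_{g,n}$ and $\cH^{\topo}_{g,n}$ be the homology cobordism groups of homology cylinders over $S$ \cite{GL,Le}, and set
\[\cK_{g,n}=\ker\left(\cH^{\smooth}_{g,n}\to\cH^{\topo}_{g,n}\right).\]
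Cha, Friedl and Kim \cite{CFK} show that $\cK_{g,n}$ contains an abelian group of infinite rank. Their homomorphisms detecting it, like those of \cite{Ali}, require $g=0$.

A \emph{closure} of a homology cylinder $X$ is obtained from a closed three-manifold by replacing an embedded copy of $S\times[0,1]$ with $X$. We call two homology cylinders \emph{$d$-equivalent} if the same embeddings give homology spheres for both, and these homology spheres have equal correction terms (Definition \ref{def:dequiv}). This relation defines a quotient group
\[\cH^{\Fl}_{g,n}=\cH^{\smooth}_{g,n}/\cN_{g,n}\]
in every genus. We call two homology cylinders \emph{surgery equivalent} if they are related by a sequence of $\pm1$ surgeries on null-homologous knots.

\begin{thm}\label{thm:cyl}
Let $g,n\ge0$. If $X$ and $X'$ are surgery equivalent homology cylinders over $S_{g,n}$, then some homology cylinder $X''$ is $d$-equivalent to $X$ and topologically homology cobordant to $X'$.
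\end{thm}

Surgery equivalence is a very coarse relation. For $\pi=\pi_1(S_{g,1})$, let $\cJ_g\subset\cH^{\smooth}_{g,1}$ be the subgroup acting trivially on $\pi/[\pi,[\pi,\pi]]$. This is the kernel of the first Johnson homomorphism, and it contains $\cK_{g,1}$ by Stallings' theorem. Write $\cJ_g^{\topo}$ and $\cJ_g^{\Fl}$ for its images in $\cH^{\topo}_{g,1}$ and $\cH^{\Fl}_{g,1}$.

\begin{cor}\label{cor:cyl}
\begin{enumerate}
\item For every $g$, the homomorphism $\cJ_g\to\cJ_g^{\topo}\times\cJ_g^{\Fl}$ is onto. In particular, the image of $\cK_{g,1}$ in $\cH^{\Fl}_{g,1}$ is exactly $\cJ_g^{\Fl}$.
\item If $g=0$ or $n\le1$, then $\cH^{\smooth}_{g,n}=\cK_{g,n}\cdot\cN_{g,n}\cdot\cM_{g,n}$.
\end{enumerate}
\end{cor}

Thus the correction terms of all closures of a class in $\cJ_g$ put no constraint on its higher Johnson homomorphisms, torsions or signatures. Nevertheless they carry a great deal of information.

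\begin{thm}\label{thm:mcg}
For $g\ge1$ the homomorphism $\cM_{g,1}\to\cH^{\Fl}_{g,1}$ is injective. Consequently $\cK_{g,1}$ has a quotient which contains the Johnson subgroup of $\cM_{g,1}$, generated by the Dehn twists about separating curves.
\end{thm}

Theorems \ref{thm:knots} and \ref{thm:cyl} come from one idea. We pass from one object to the other by crossing changes or surgeries, but at each step we tie in a copy of $\pm D_k$ with $k$ large. Topologically this makes no difference. With the right sign, it hides the step from Floer homology. For homology cylinders the main point is that one value of $k$ works for all closures at once.

The use of $D$ as a topologically slice substitute for the trefoil appears in \cite{HKL,Hom-summand,OSS,KP}. The ordering on stable equivalence classes is studied by Sato, and Lemmas \ref{lem:twist}, \ref{lem:genusone} and \ref{lem:untangle}(1) are contained in his results \cite{Sato-twist,Sato-genus}. We include their short proofs. Untangling a band by twists of one sign goes back to Cochran and Gompf \cite{CG}. The last step in the proof of Theorem \ref{thm:mcg} is modelled on Ito's theorem that normal subgroups of braid groups are unbounded \cite{Ito}. The effect of Torelli surgeries on $d$ is studied from a different point of view in \cite{AKL}.

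Two questions are not settled here. We do not construct homomorphisms from $\cH^{\smooth}_{g,n}$ to abelian groups for $g>0$. Also, the invariant $\Upsilon$ of \cite{Ali} factors through $\cH^{\Fl}_{0,n}$ for $n\le2$ (Example \ref{ex:upsilon}), but we do not prove this for $n\ge3$.

Section \ref{sec:background} collects the facts about knot Floer complexes and homology cylinders that we need. In Section \ref{sec:surgery} we compare knots under twisting, and then find surgeries that preserve the correction term. Section \ref{sec:knots} proves Theorem \ref{thm:knots}. The results on homology cylinders are proved in Section \ref{sec:app}.

\section{Background: Knot Floer complexes and homology cylinders}\label{sec:background}

Let $L$ be a knot in a homology sphere $Y$. The complex $C=C(L)=\CFK^\infty(Y,L)$ is graded, free and finitely generated over $\F[U,U^{-1}]$. It has two filtrations $i$ and $j$, and $U$ lowers each of them by one. We write $C_{a,b}=C\{i\le a,\ j\le b\}$. Both $C\{i\le0\}$ and $C\{j\le0\}$ compute $\HF^-(Y)$, and $C\{i=0\}$ computes $\HFhat(Y)$. Gradings are normalized so that $d(Y)$ is the largest degree of a non-torsion homogeneous element of $\HF^-(Y)$. The following properties are in \cite{OS-knot}.
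\begin{enumerate}
\item Exchanging $i$ and $j$ does not change the filtered homotopy type.
\item Connected sum corresponds to tensor product, and $-L\subset-Y$ has the dual complex.
\item If $L$ bounds a Seifert surface of genus $r$, then $C$ has a model with a filtered basis in the strip $|i-j|\le r$. We always use such a model.
\end{enumerate}

Put $A_p=C_{0,p}$ and $B=C\{i\le0\}$. Let $v_p:A_p\to B$ be the inclusion. Let $h_p:A_p\to B$ be the composition
\[A_p\subset C\{j\le p\}\xrightarrow{\ U^p\ }C\{j\le0\}\xrightarrow{\ \simeq\ }B.\]

\begin{thm}[\cite{OS-knot,OS-int,MO}]\label{thm:cone}
\begin{enumerate}
\item Let $B_p$ be copies of $B$. For large $q$, the module $\HF^-(Y_1(L))$ is the homology of the cone of
\[\bigoplus_{-q\le p\le q}A_p\longrightarrow\bigoplus_{-q<p\le q}B_p,\]
where $A_p$ maps to $B_p$ by $v_p$ and to $B_{p+1}$ by $h_p$. The projection of the cone to $A_0$ preserves degree.
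\item Fix $p$ and let $N$ be large. Let $W$ be the two-handle cobordism from $Y_N(L)$ to $Y$, and let $\Sigma\subset W$ be a capped Seifert surface, so $[\Sigma]^2=-N$. Then $(h_p)_*$ is identified with the cobordism map $F^-_{W,\spinc}$, where $\langle c_1(\spinc),[\Sigma]\rangle=-2p-N$ for one orientation of $\Sigma$.
\end{enumerate}
\end{thm}

We also need the adjunction relation, in the case where the action of first homology is trivial.

\begin{thm}[\cite{OS-symp}, see also \cite{Ze}]\label{thm:adj}
Let $W$ be a cobordism between connected three-manifolds with $H_1(W)=0$, and let $\Sigma\subset W$ be a closed connected surface of genus $r$. If $\langle c_1(\spinc),[\Sigma]\rangle-[\Sigma]^2=-2r$, then $F^-_{W,\spinc}=U^r\cdot F^-_{W,\spinc-\mathrm{PD}[\Sigma]}$.
\end{thm}

For $K\subset S^3$, the image of $(v_p)_*$ in $\HF^-(S^3)=\F[U]$ is generated by $U^{V_p(K)}$. By \cite{NW}, $d(S^3_1(K))=-2V_0(K)$, and the two correction terms of $S^3_2(K)$ are $\frac14-2V_0(K)$ and $-\frac14-2V_1(K)$.

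If $J\subset S^3$, then $C(L\cs-J)=\mathrm{Hom}(C(J),C(L))$. So a cycle in $A_0(L\cs-J)$ is a chain map $f:C(J)\to C(L)$ preserving both filtrations. Forgetting $j$, the complex $C(J)$ is homotopy equivalent to $\F[U,U^{-1}]$. Hence we may identify $H_*(B(L\cs-J))$ with $H_*(B(L))$ so that
\begin{equation}\label{eq:hom}
(v_0)_*[f]=f_*(\mathbf 1),
\end{equation}
where $\mathbf 1$ is the generator of $H_*(B(J))=\F[U]$.

\begin{defn}
For knots in $S^3$, write $K\preceq K'$ if $V_0(K\cs-K')=0$. Equivalently, there is a filtered chain map $C(K')\to C(K)$ taking $\mathbf 1$ to $\mathbf 1$.
\end{defn}

This relation is transitive and depends only on concordance classes. Moreover $K\preceq K'$ if and only if $K\cs R\preceq K'\cs R$, for any knot $R$. Two knots are stably equivalent if and only if $K\preceq K'$ and $K'\preceq K$ \cite{Hom-survey,KP}.

The complex of $T_{2,2k+1}$ is the \emph{staircase} with generators $a_0,\dots,a_k$ and $b_0,\dots,b_{k-1}$. Here $a_m$ has filtration $(m,k-m)$, $b_m$ has filtration $(m+1,k-m)$, $\del b_m=a_m+a_{m+1}$, and $\mathbf 1=[a_0]$. An alternating knot with signature $-2k\le0$ is stably equivalent to $T_{2,2k+1}$ \cite{OS-alt,Pet}.

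Finally, a \emph{homology cylinder} over $S$ is a compact three-manifold $X$ with an identification of $\del X$ with $\del(S\times[0,1])$, such that both inclusions of $S$ are homology isomorphisms. Two of them are homology cobordant if they cobound, relative to the boundary, a four-manifold into which both inclusions are homology isomorphisms. Stacking makes the classes into a group. For an orientation preserving embedding $e$ of $S\times[0,1]$ in a closed three-manifold $Y$, let $Y_e(X)$ be the result of replacing the image of $e$ with $X$.

\begin{defn}\label{def:dequiv}
Homology cylinders $X$ and $X'$ are \emph{$d$-equivalent} if, for all $Y$ and $e$, the manifold $Y_e(X)$ is a homology sphere exactly when $Y_e(X')$ is, and in that case $d(Y_e(X))=d(Y_e(X'))$.
\end{defn}

Homology cobordant cylinders have homology cobordant closures, so they are $d$-equivalent. A closure of $X_1XX_2$ is a closure of $X$, in a manifold which already contains $X_1$ and $X_2$. So $d$-equivalence is compatible with stacking on either side. The classes that are $d$-equivalent to the product therefore form a normal subgroup $\cN_{g,n}$, whose cosets are the $d$-equivalence classes.

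\section{Twists and surgeries}\label{sec:surgery}

\subsection{Two inequalities}
By a \emph{small twist} on a knot in $S^3$ we mean a full twist along an embedded disk which has algebraic intersection number $0$ or $\pm1$ with the knot. For example, changing a positive crossing to a negative one is a right-handed small twist.

\begin{lem}\label{lem:twist}
If $K'$ is obtained from $K$ by a right-handed small twist, then $K'\preceq K$.
\end{lem}

\begin{proof}
The knot $L'=K'\cs-K$ is obtained from the slice knot $L=K\cs-K$ by the same twist. Let $\ell\in\{0,\pm1\}$ be the intersection number. Attaching a $(-1)$-framed two-handle along the boundary of the disk gives a cobordism from $S^3_1(L)$ to $S^3_{1+\ell^2}(L')$, with intersection form $(-1-\ell^2)$. We apply the inequality of \cite{OS-d} for negative definite cobordisms, using $d(S^3_1(L))=0$. If $\ell=0$, it gives $d(S^3_1(L'))\ge0$. If $\ell=\pm1$, the cobordism is spin, and one correction term of $S^3_2(L')$ is at least $\frac14$. In both cases $V_0(L')=0$.
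\end{proof}

\begin{lem}\label{lem:genusone}
If $R\subset S^3$ has genus one and $\tau(R)=1$, then $T\preceq R$.
\end{lem}

\begin{proof}
Let $C=C(-R)$. Since $\tau(-R)=-1$, the class $\mathbf 1$ is represented by a cycle in $C\{i\le0\}$ whose part with $i=0$ has $j\le-1$. The rest of this cycle has $i\le-1$, and so $j\le0$. Write the cycle as $z_0+z_1$ with $z_0\in C_{0,-1}$ and $z_1\in C_{-1,0}$. Then $\del z_0=\del z_1\in C_{-1,-1}$, and
\[a_0\otimes z_0+a_1\otimes z_1+b_0\otimes\del z_0\]
is a cycle in $A_0(T\cs-R)$. It differs from $a_0\otimes(z_0+z_1)$ by $\del(b_0\otimes z_1)$, so it is non-torsion of degree zero. Thus $V_0(T\cs-R)=0$.
\end{proof}

Let $\mathrm{Wh}(J,t)$ be the $t$-twisted positive Whitehead double of $J$. It bounds the plumbing of a positive Hopf band with an annulus that has core $J$ and framing $t$. If $t$ is at most the maximal Thurston--Bennequin number $\mathrm{TB}(J)$, then this knot has $\tau=1$ and Rasmussen invariant $s=2$ \cite{LN}. In particular $T\preceq D$. Since the sum of $k$ trefoils is alternating, we get
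\begin{equation}\label{eq:Dk}
T_{2,2k+1}\preceq D_k.
\end{equation}
The Legendrian Whitehead double of a Legendrian trefoil with $tb=0$ has $tb=1$. Therefore $\mathrm{TB}(D)\ge1$ and $\mathrm{TB}(D_k)\ge2k-1$. Hence
\begin{equation}\label{eq:Rk}
R_k:=\mathrm{Wh}(D_k,2k-1)\quad\text{satisfies}\quad T\preceq R_k\quad\text{and}\quad s(R_k)=2.
\end{equation}

\subsection{Surgeries that preserve the correction term}
In a general homology sphere, the correction term of a surgery depends on the torsion in $\HF^-$. We have to control this torsion with no bound on its size.

\begin{lem}\label{lem:cone}
Let $L$ be a knot in a homology sphere $Y$.
\begin{enumerate}
\item If $(v_0)_*:H_*(A_0)\to H_*(B)$ is onto, then $d(Y_1(L))=d(Y)$.
\item If $d(Y_1(L))=d(Y)$, then the image of $(v_0)_*$ contains a non-torsion class of degree $d(Y)$, and the map $H_*(C\{i=0,\ j\le0\})\to\HFhat(Y)$ is non-zero.
\end{enumerate}
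\end{lem}

\begin{proof}
After inverting $U$, all the maps $v_p$ and $h_p$ are quasi-isomorphisms, and hence so is the projection of the cone in Theorem \ref{thm:cone}(1) to $A_0$. A non-torsion class of $\HF^-(Y_1(L))$ therefore gives a non-torsion class of the same degree in the image of $(v_0)_*$. This shows that $d(Y_1(L))\le d(Y)$ always holds, and it proves the first claim of (2). A non-torsion class of degree $d(Y)$ is not divisible by $U$, so its image in $\HFhat(Y)$ is non-zero. This proves the second claim.

Now suppose $(v_0)_*$ is onto. Then $(v_p)_*$ is onto for $p\ge0$, and by symmetry $(h_p)_*$ is onto for $p\le0$. Choose $x_0\in H_*(A_0)$ of degree $d(Y)$ with non-torsion image in $H_*(B)$. Working outward from $p=0$, choose homogeneous classes $x_p\in H_*(A_p)$ with
\[(v_p)_*x_p=(h_{p-1})_*x_{p-1}\quad\text{for } -q<p\le q.\]
Their sum lifts to a homology class of the cone. This class projects to $x_0$, so it is non-torsion of degree $d(Y)$.
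\end{proof}

\begin{lem}\label{lem:divisible}
Suppose $\gamma\subset Y$ bounds a Seifert surface of genus $r\ge1$, and let $C=C(\gamma)$. For every cycle $z\in C_{0,r}$ there are a cycle $z'\in C_{r,0}$ and a chain $w\in C_{2r,r}$ with $\del w=z+z'$.
\end{lem}

\begin{proof}
By Theorems \ref{thm:cone}(2) and \ref{thm:adj}, the image of $(h_r)_*$ lies in $U^r\cdot\HF^-(Y)$. The last two maps in the definition of $h_r$ are $U$-equivariant homotopy equivalences. So the class of $z$ in $H_*(C\{j\le r\})$ is divisible by $U^r$. In other words, $z$ is homologous in $C\{j\le r\}$ to a cycle $z'$ in $U^rC\{j\le r\}=C\{j\le0\}$. Since $|i-j|\le r$ on $C$, we have $C\{j\le0\}=C_{r,0}$ and $C\{j\le r\}=C_{2r,r}$.
\end{proof}

\begin{prop}\label{prop:surgery}
Let $\gamma$ be a knot in a homology sphere $Y$ which bounds a Seifert surface of genus $r\ge1$. Then for $k\ge3r$,
\[d\big(Y_{1}(\gamma\cs-D_k)\big)=d(Y)=d\big(Y_{-1}(\gamma\cs D_k)\big).\]
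\end{prop}

\begin{proof}
The second equality follows from the first by reversing orientations. By Lemma \ref{lem:cone}(1) and \eqref{eq:hom}, it is enough to show that every $\xi\in H_*(B(\gamma))$ equals $f_*(\mathbf 1)$ for some filtered chain map $f:C(D_k)\to C=C(\gamma)$. By \eqref{eq:Dk} we may replace $C(D_k)$ with the staircase of $T_{2,2k+1}$.

Represent $\xi$ by a cycle $z\in C\{i\le0\}=C_{0,r}$, and take $z'$ and $w$ from Lemma \ref{lem:divisible}. Define
\[f(a_m)=\begin{cases}z&m\le k-r,\\ z'&m>k-r,\end{cases}
\qquad
f(b_m)=\begin{cases}w&m=k-r,\\ 0&\text{otherwise.}\end{cases}\]
This is a chain map with $f_*(\mathbf 1)=\xi$. It is filtered because of the following three inclusions. For $m\le k-r$ we have $C_{0,r}\subset C_{m,k-m}$. For $m>k-r$ we have $m\ge r$, so $C_{r,0}\subset C_{m,k-m}$. Finally $k\ge3r$ gives $C_{2r,r}\subset C_{k-r+1,r}$.
\end{proof}

\section{Knotted crossing changes}\label{sec:knots}

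Tying $D_k$ into a surgery curve changes the ambient manifold. To stay in $S^3$ we tie it into a band instead.

Let $K\subset S^3$ be a knot, and let $F$ be a genus one surface with connected boundary which is disjoint from $K$. Fix a band $b$ from $K$ to $\del F$ which is compatible with the orientations and otherwise misses $K\cup F$. Denote the band sum of $K$ and $\del F$ by $K_F$. We regard $F$ as a plumbing of two annuli with cores $x$ and $y$. Let $F^t$ be the surface obtained by adding $t$ right-handed full twists to the annulus around $y$.

\begin{lem}\label{lem:untangle}
With this notation,
\begin{enumerate}
\item $K_F\preceq K\cs T$;
\item $K_{F^t}\preceq K$ for all sufficiently large $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink $F\cup b$ to a thin ribbon around a graph made of the loops $x$ and $y$ and an arc ending on $K$. Keeping $K$, the arc and a neighborhood of the vertex fixed, homotope $x$ and $y$ to small standard loops near the vertex. A generic homotopy consists of isotopies and crossing changes, and each crossing change involves at least one strand of $x\cup y$.

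A crossing has two crossing disks, and on one of them the change is effected by a left-handed full twist. We use that disk. It meets $K$ at most once, and the two edges of any ribbon are oppositely oriented. So this is a small twist on $K_{F^t}$. Besides changing the crossing, it changes the twisting of the ribbons by an amount independent of $t$.

Let $G_{m,n}$ be the boundary of the standard plumbing of two unknotted annuli with framings $m$ and $n$. At the end of the homotopy the surface lies in a ball which meets the knot in one arc. So the knot has become $K\cs G_{m_0,n_0+t}$, for some integers $m_0$ and $n_0$. Further left-handed twists on the two annuli lower the framings at will. Reading this sequence backward and applying Lemma \ref{lem:twist}, we get
\[K_{F^t}\preceq K\cs G_{m,n}\qquad\text{whenever } m\le m_0\text{ and } n\le n_0+t.\]
For $m,n<0$ the knot $G_{m,n}$ is a two-bridge knot with signature $-2$, so it is stably equivalent to $T$. This gives (1). For $t\ge-n_0$ we may take $n=0$, and $G_{m,0}$ is the unknot. This gives (2).
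\end{proof}

Suppose $K^+$ is obtained from $K$ by changing a negative crossing to a positive one inside a small ball. We can draw this change by pushing a finger out of one strand of $K$ and letting it form a positive clasp with the other strand. For a knot $J$, let $K^+(J)$ be the result of tying $J$ into this finger with zero framing, inside the same ball. Thus $K^+(J)$ is a satellite with pattern $K^+$, companion $J$ and winding number zero.

\begin{prop}\label{prop:crossing}
For all sufficiently large $k$, the knot $K^+(-D_k)$ is stably equivalent to $K$, and $s(K^+(-D_k))=s(K)$.
\end{prop}

\begin{proof}
Changing one positive crossing of the clasp turns $K^+(J)$ back into $K$. So $K\preceq K^+(J)$ for every $J$, by Lemma \ref{lem:twist}. We prove the opposite inequality for $J=-D_k$.

First we put $K^+(J)$ in the form $K_F$. Pull the other strand of the clasp out into a second finger, and slide the base of this finger along $K$ until it is next to the base of the first. The two fingers now form a band sum of $K$ with a positive Whitehead double of a framed knot $y$ in the complement of $K$. Hence
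\[K^+(J)=K_{F(J)},\]
where $F(J)$ is the plumbing of a small positive Hopf band, with core $x$, and an annulus with core $y\cs J$. The framed knot $y$ and the band $b$ do not depend on $J$.

Put $t=2k-1$. Let $F_R$ be the standard genus one surface for the knot $R_k$ of \eqref{eq:Rk}. It contains a curve $y_R$ of knot type $D_k$ with surface framing $t$. Place $F_R$ in a small ball beside the annulus of $F(-D_k)$, and form the boundary connected sum $G=F(-D_k)\,\natural\,F_R$. The band sum of $K$ with $\del G$ is $K^+(-D_k)\cs R_k$.

Let $y'\subset G$ be the curve obtained by sliding $y\cs-D_k$ over $y_R$, across the connected sum arc. It still meets $x$ once. A neighborhood of $x\cup y'$ in $G$, extended to the foot of $b$, is the genus one surface
\[F'=F(-D_k\cs D_k)^{t}.\]
The rest of $G$ is another genus one surface $F''$, and $G=F'\,\natural\,F''$. So $K^+(-D_k)\cs R_k$ is a band sum of $K_{F'}$ with $\del F''$, and $F''$ is disjoint from $K_{F'}$. Since $-D_k\cs D_k$ is smoothly slice, $K_{F'}$ is concordant to $K_{F_0^t}$. Here $F_0$ is the surface $F(J)$ for $J$ the unknot, which does not depend on $k$. For large $k$, the two parts of Lemma \ref{lem:untangle} and \eqref{eq:Rk} now give
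\begin{equation}\label{eq:chain}
K^+(-D_k)\cs R_k\ \preceq\ K_{F_0^t}\cs T\ \preceq\ K\cs T\ \preceq\ K\cs R_k.
\end{equation}
Cancelling $R_k$, we obtain $K^+(-D_k)\preceq K$.

It remains to treat $s$. Ren \cite{Ren} proves that an annulus $\Sigma$ from $K_0$ to $K_1$ in $([0,1]\times S^3)\cs\overline{\mathbb{CP}}{}^2$ satisfies $s(K_1)\le s(K_0)-[\Sigma]^2-|[\Sigma]|$, where $|[\Sigma]|$ is the absolute value of the homology class. A right-handed small twist gives such an annulus with $|[\Sigma]|\le1$, so it does not increase $s$. Moreover $s(G_{m,n})=s(T)=s(R_k)=2$ for $m,n<0$. So Lemma \ref{lem:untangle} and each inequality in this proof also hold for $s$.
\end{proof}

By taking mirror images, the same conclusion holds for a change from a positive to a negative crossing, with $D_k$ tied into the finger.

\begin{proof}(Theorem \ref{thm:knots})
Choose crossing changes in pairwise disjoint balls which together turn $K$ into $K'$. Perform them one at a time. At each step, tie $-D_k$ or $D_k$ into the finger according to the sign of the change, with $k$ large enough for the knot reached so far. By Proposition \ref{prop:crossing}, no step alters the stable equivalence class or the invariant $s$. So the final knot $J$ satisfies (1).

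The knot $J$ is obtained from $K'$ by satellite operations of winding number zero, performed in disjoint balls. All the companions are topologically slice, so $J$ is topologically concordant to $K'$. The axes of these operations have linking number zero with $K'$, so some Seifert surface of $K'$ misses them. The operations carry it to a Seifert surface of $J$ with the same Seifert matrix.
\end{proof}

Corollary \ref{cor:knots} follows at once. For its first statement, take $K'$ to be the unknot.

\section{Application: The smooth-to-topological kernel for homology cylinders}\label{sec:app}

\begin{proof}(Theorem \ref{thm:cyl})
Suppose first that $X'$ is obtained from $X$ by one surgery, with coefficient $+1$, on a null-homologous knot $\gamma$. Choose a Seifert surface for $\gamma$ in the interior of $X$, of genus $r\ge1$, and set
\[X''=X_{1}(\gamma\cs-D_{3r}).\]
This is again a homology cylinder. Each closure $Y_e(X'')$ is the $+1$ surgery on $\gamma\cs-D_{3r}$ in $Y_e(X)$, so these two closures have the same homology. The knot $\gamma$ bounds the same genus $r$ surface in every closure of $X$. By Proposition \ref{prop:surgery}, $X''$ is $d$-equivalent to $X$.

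Since $D_{3r}$ is topologically slice, $\gamma$ and $\gamma\cs-D_{3r}$ cobound a locally flat annulus in $X\times[0,1]$. This annulus has a normal bundle \cite{FQ}, and surgery along it gives a topological homology cobordism from $X'$ to $X''$. For the coefficient $-1$ we argue in the same way with $\gamma\cs D_{3r}$.

Thus one surgery does not change the class of a homology cylinder modulo the normal subgroup $\cK_{g,n}\cN_{g,n}$. The same is then true of a sequence of surgeries. So in general $[X']=\kappa\nu[X]$ with $\kappa\in\cK_{g,n}$ and $\nu\in\cN_{g,n}$, and any representative $X''$ of $\nu[X]$ has the required properties.
\end{proof}

\begin{proof}(Corollary \ref{cor:cyl})
(1) Let $X$ represent a class in $\cJ_g$. By a theorem of Massuyeau and Meilhan \cite{MM}, $X$ is $J_2$-equivalent to the product. This means that it is obtained from the product by repeatedly cutting along an embedded surface with one boundary component, and regluing by an element of the Johnson kernel of that surface. We may assume that these surfaces have genus at least three. Their Johnson kernels are then generated by twists about separating curves \cite{Jo2}, and such a twist is a $\pm1$ surgery on a null-homologous knot. So any two classes in $\cJ_g$ have surgery equivalent representatives $X$ and $X'$. The cylinder $X''$ of Theorem \ref{thm:cyl} agrees with $X'$ modulo $\cK_{g,1}$, so it lies in $\cJ_g$. It maps to the prescribed pair in $\cJ_g^{\topo}\times\cJ_g^{\Fl}$.

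(2) The groups $\cH^{\smooth}_{g,1}$ and $\cM_{g,1}$ have the same image in the automorphism group of $\pi/[\pi,[\pi,\pi]]$ \cite{GL,Jo1}. So $\cH^{\smooth}_{g,1}=\cJ_g\cdot\cM_{g,1}$, and the case $n=1$ follows from (1). Capping off the boundary maps $\cH^{\smooth}_{g,1}$ onto $\cH^{\smooth}_{g,0}$ and respects the three subgroups. This gives the case $n=0$.

For $g=0$ and $n\ge2$, a homology cylinder $X$ is the exterior of a framed string link in a homology ball. This homology ball can be turned into the standard ball by a sequence of $\pm1$ surgeries on knots. At each step we shrink a Seifert surface of the surgery knot toward its spine, and move it off the string link. The knot is then null-homologous in the exterior. Next, a string link in the standard ball is link-homotopic to a pure braid \cite{HL}. A crossing change between a strand and itself is a $\pm1$ surgery on a null-homologous knot in the exterior. So $X$ is surgery equivalent to a mapping class, and Theorem \ref{thm:cyl} applies.
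\end{proof}

\begin{example}\label{ex:upsilon}
For $S=D^2$ a closure is a connected sum, so $\cH^{\Fl}_{0,1}\cong\Z$ by means of $d/2$. For the annulus, a homology cylinder is the exterior of a framed knot $L$ in a homology sphere $Y$, and its Dehn fillings are closures. Suppose it lies in $\cN_{0,2}$. Comparing fillings with those of the unknot shows that the framing is zero and $d(Y)=d(Y_{\pm1}(L))=0$. By Lemma \ref{lem:cone}(2), both $A_0(L)$ and $A_0(-L)$ contain a non-torsion class of degree zero. Hence $\Upsilon_L\ge0$ and $\Upsilon_{-L}\ge0$, so $\Upsilon_L=0$. Thus for $n\le2$ the homomorphism $\Upsilon$ of \cite{Ali} factors through $\cH^{\Fl}_{0,n}$. It vanishes on mapping classes, so by Corollary \ref{cor:cyl}(2) it has the same image on $\cK_{0,n}$ as on the whole group.
\end{example}

\subsection{Mapping classes and correction terms}
Fix $g\ge1$ and $S=S_{g,1}$. Let $N=\cM_{g,1}\cap\cN_{g,1}$, a normal subgroup of $\cM_{g,1}$. Let $\psi\in\cM_{g,1}$ be the monodromy of $K=T_{2,2g+1}$.

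\begin{lem}\label{lem:veering}
For every $\phi\in N$, the mapping class $\psi\phi$ is right-veering.
\end{lem}

\begin{proof}
Embed $S\times[0,1]$ in $S^3\setminus K$ as a thickened fiber with a collar removed. Inserting $\phi$ produces an open book with monodromy $\psi\phi$. Call the manifold $Y$ and the binding $K_\phi$. Since $\phi\in\cN_{g,1}$, the manifold $Y$ is a homology sphere with $d(Y)=0$. Inserting $\phi$ in $S^3_{-1}(K\cs-K)$ gives $Y_{-1}(K_\phi\cs-K)$, so the latter also has correction term zero.

For a knot $L$ in a homology sphere, let $\tau_{\min}(L)$ be the least $m$ for which the map $H_*(C\{i=0,\ j\le m\})\to\HFhat$ is non-zero. Apply Lemma \ref{lem:cone}(2) to the knot $-K_\phi\cs K$ in $-Y$. With the K\"unneth formula for filtered complexes over $\F$, this gives
\[\tau_{\min}(-K_\phi)+g=\tau_{\min}(-K_\phi\cs K)\le0.\]
So the lowest filtration level of $-K_\phi$ has non-zero image in $\HFhat(-Y)$. By definition, this image is spanned by the contact class of the open book \cite{OS-contact}. The contact structure is therefore tight, and its monodromy is right-veering \cite{HKM}.
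\end{proof}

\begin{proof}(Theorem \ref{thm:mcg})
We use the Nielsen--Thurston action, as described in \cite{SW}. Give $S$ a hyperbolic metric with geodesic boundary, and choose a base point on the boundary of the universal cover. Compactify the universal cover to a disk. From its boundary circle, remove the closure of the lift of $\del S$ through the base point. What remains is a line $\cL$, on which $\cM_{g,1}$ acts by increasing homeomorphisms. The boundary twist has no fixed point on $\cL$.

An essential embedded arc $\alpha$ starting at the base point determines a point of $\cL$. Orient $\cL$ so that right-veering maps do not decrease such points. Lemma \ref{lem:veering} gives $\phi(\alpha)\ge\psi^{-1}(\alpha)$ for all $\phi\in N$. So the $N$-orbit of $\alpha$ is bounded below, and its infimum $\lambda$ is fixed by $N$. The fixed set of $N$ is closed. It is invariant under $\cM_{g,1}$ because $N$ is normal.

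The surface $S$ is filled by non-separating simple closed geodesics. Hence the geodesic from the base point to $\lambda$ crosses a lift of such a curve $c$. Let $\tilde c$ be the first lift of $c$ that it crosses. The images of $\lambda$ under the positive powers of the Dehn twist about $c$ converge to an endpoint of $\tilde c$. So $N$ fixes this endpoint. Lifts of distinct closed geodesics have no endpoint in common, and therefore $N$ preserves the isotopy class of $c$.

By normality, $N$ preserves every non-separating curve. The twists about these curves generate $\cM_{g,1}$, so $N$ is central. The center is infinite cyclic and contains the boundary twist \cite{FM}, so none of its non-trivial elements has a fixed point on $\cL$. Hence $N$ is trivial.

Finally, the Johnson subgroup lies in $\cJ_g$, and we have just shown that it injects into $\cJ_g^{\Fl}$. By Corollary \ref{cor:cyl}(1), the group $\cJ_g^{\Fl}$ is a quotient of $\cK_{g,1}$.
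\end{proof}

\begin{thebibliography}{DHST21}

\bibitem[AKL26]{AKL} S.~Afton, M.~Kuzbary and T.~Lidman, \emph{Heegaard Floer homology and the word metric on the Torelli group}, J. Topol. \textbf{19} (2026).

\bibitem[Ali22]{Ali} A.~Alishahi, \emph{Upsilon invariant for graphs and the homology cobordism group of homology cylinders}, arXiv:2202.10614.

\bibitem[CFK11]{CFK} J.~C. Cha, S.~Friedl and T.~Kim, \emph{The cobordism group of homology cylinders}, Compos. Math. \textbf{147} (2011).

\bibitem[CG88]{CG} T.~Cochran and R.~Gompf, \emph{Applications of Donaldson's theorems to classical knot concordance, homology 3-spheres and property P}, Topology \textbf{27} (1988).

\bibitem[DHST21]{DHST} I.~Dai, J.~Hom, M.~Stoffregen and L.~Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. \textbf{25} (2021).

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

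\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[GL05]{GL} S.~Garoufalidis and J.~Levine, \emph{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. \textbf{73} (2005).

\bibitem[HL90]{HL} N.~Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[HKL16]{HKL} M.~Hedden, S.-G. Kim and C.~Livingston, \emph{Topologically slice knots of smooth concordance order two}, J. Differential Geom. \textbf{102} (2016).

\bibitem[Hom15]{Hom-summand} J.~Hom, \emph{An infinite-rank summand of topologically slice knots}, Geom. Topol. \textbf{19} (2015).

\bibitem[Hom17]{Hom-survey} J.~Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem[HKM07]{HKM} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007).

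\bibitem[Ito15]{Ito} T.~Ito, \emph{A kernel of a braid group representation yields a knot with trivial knot polynomials}, Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem[Joh80]{Jo1} D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. \textbf{249} (1980).

\bibitem[Joh85]{Jo2} D.~Johnson, \emph{The structure of the Torelli group II}, Topology \textbf{24} (1985).

\bibitem[KP18]{KP} M.~H. Kim and K.~Park, \emph{An infinite-rank summand of knots with trivial Alexander polynomial}, J. Symplectic Geom. \textbf{16} (2018).

\bibitem[Lev01]{Le} J.~Levine, \emph{Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem[LN06]{LN} C.~Livingston and S.~Naik, \emph{Ozsv\'ath--Szab\'o and Rasmussen invariants of doubled knots}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem[MO10]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

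\bibitem[MM13]{MM} G.~Massuyeau and J.-B. Meilhan, \emph{Equivalence relations for homology cylinders and the core of the Casson invariant}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[NW15]{NW} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015).

\bibitem[OSS17]{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017).

\bibitem[OS03a]{OS-d} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem[OS03b]{OS-alt} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. \textbf{7} (2003).

\bibitem[OS04a]{OS-knot} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

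\bibitem[OS04b]{OS-symp} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. \textbf{121} (2004).

\bibitem[OS05]{OS-contact} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005).

\bibitem[OS08]{OS-int} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[Pet13]{Pet} I.~Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, Quantum Topol. \textbf{4} (2013).

\bibitem[Ras03]{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Ren23]{Ren} Q.~Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.

\bibitem[Sat18]{Sato-twist} K.~Sato, \emph{A full-twist inequality for the $\nu^+$-invariant}, Topology Appl. \textbf{245} (2018).

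\bibitem[Sat19]{Sato-genus} K.~Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv:1907.09116.

\bibitem[SW00]{SW} H.~Short and B.~Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. \textbf{46} (2000).

\bibitem[Zem19]{Ze} I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. \textbf{10} (2019).

\end{thebibliography}

\end{document}
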